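\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sing}{\operatorname{Sing}}

\begin{document}

\title{Products of conics without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof of Koll\'ar's criterion for two products of
conics to have the same class in the Grothendieck ring. The earlier proofs
depend on the weak factorization theorem. We replace it by the
Mayer--Vietoris sequence of an elementary simplicial complex, so that
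Hironaka's resolution is all we need from birational geometry.

\begin{defn}
A {\it variety} over a field $k$ is a reduced quasi-projective $k$-scheme,
possibly reducible. Closed subsets carry their reduced structure. The
{\it Grothendieck ring} $K_0[\var_k]$ has one additive generator $[X]$ for
each isomorphism class of varieties, subject to
$[X]=[Y]+[X\setminus Y]$ for closed $Y\subset X$. Its product is induced
by the product of varieties.
\end{defn}

Koll\'ar \cite{kollar} proved the theorem below for number fields and for
function fields of complex surfaces, using explicit birational maps.
Hogadi \cite{hogadi} removed the restriction on the field by an induction
over arbitrary noetherian base schemes. Both obtain the ``only if'' part
from the theorem of Larsen and Lunts \cite{la-lu}, which rests on resolution
and on weak factorization \cite{akmw}, together with Amitsur's theorem on
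the Brauer classes split by a Severi--Brauer variety \cite{amitsur}.
Tabuada \cite{tabuada} recovers Brauer classes in another way, from
noncommutative motives and Bittner's presentation \cite{bittner}. This also
uses weak factorization.

\begin{thm}\label{main.thm}
Let $k$ be any field of characteristic zero, and let
$X=C_1\times\cdots\times C_n$ and $X'=C'_1\times\cdots\times C'_m$ be
products of smooth conics over $k$, not necessarily distinct. Then
$[X]=[X']$ in $K_0[\var_k]$ if and only if $n=m$ and
$$
\langle C_1,\dots,C_n\rangle=\langle C'_1,\dots,C'_m\rangle
\quad\mbox{in } \br(k).
$$
\end{thm}

\begin{rem}
For the ``if'' part we exchange the factors one at a time. This idea is
Hogadi's \cite[Sec.~4, Step 4]{hogadi}. Comparing conics over residue fields
lets us dispense with his Brauer groups and Grothendieck rings over a base
scheme, with the reduction to independent classes, and with the induction
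on the base.

The main simplification is in the ``only if'' part. It follows from a
standard cocycle computation (\ref{relation.lem}) and the next proposition,
both proved here.
\end{rem}

\begin{prop}\label{measure.prop}
Let $k$ have characteristic zero. There is an additive map
$\mu:K_0[\var_k]\to{\mathbb Z}$ such that, for every smooth, irreducible,
projective variety $V$,
$$
\mu(V)=\begin{cases}1&\mbox{if } V(k)\neq\emptyset,\\
0&\mbox{if } V(k)=\emptyset.\end{cases}
$$
\end{prop}

\begin{rem}
The statement (\ref{measure.prop}) is a known consequence of \cite{la-lu}.
A reader willing to quote that theorem can stop after (\ref{main.pf}).

Our proof is modeled on Danilov's theorem that the polyhedron of a good
compactification is independent of the compactification \cite{danilov}. We
keep only those subvarieties that have a rational point, as Chambert-Loir
and Tschinkel do for Clemens complexes \cite[Sec.~3.1]{cl-t}. The passage
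from compactifications to an additive invariant follows the outline of
\cite[Sec.~3]{bittner}, with Step 1 of (\ref{measure.pf}) in place of weak
factorization. Gillet and Soul\'e \cite{gi-so} and Guill\'en and Navarro
Aznar \cite{gu-na} built much finer, motivic invariants from resolution
alone. We do not need their descent theories.
\end{rem}

Both halves of the argument already appear in Koll\'ar's zero divisor.

\begin{exmp}
Let $C$ be a smooth conic without $k$-points. It becomes $\p^1$ over the
residue field of any of its own points. So $C\times C$ and $C\times\p^1$
are isomorphic over a dense open subset of the first factor, and also over
each of the finitely many remaining points. Hence
$[C]\cdot([\p^1]-[C])=0$. On the other hand $\mu(\p^1)=1$ and $\mu(C)=0$,
so $[\p^1]\neq[C]$.
\end{exmp}

\begin{say}[The Brauer class of a conic]\label{brauer.say}{\ }

We recall the textbook facts; see \cite[Chap.~X]{serre} or
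\cite[Chaps.~1 and 5]{gi-sz}. A smooth conic $C$ over $k$ has a class in
$\br(k)$. This class is killed by $2$, is compatible with field extensions,
and determines $C$ up to isomorphism. It vanishes if and only if $C$ has a
$k$-point.

To write down the class, choose a finite Galois extension $L/k$ and an
isomorphism $C_L\cong\p^1_L$. The action of
$\sigma\in\operatorname{Gal}(L/k)$ on $C_L$ is induced by a
$\sigma$-semilinear automorphism $T_\sigma$ of the space of linear forms on
$\p^1_L$, unique up to a scalar. Thus
$$
T_\sigma T_\tau=c(\sigma,\tau)\,T_{\sigma\tau}
\quad\mbox{with}\quad c(\sigma,\tau)\in L^*,
$$
and the $2$-cocycle $c$ represents the class of $C$.
\end{say}

The following is the form of Amitsur's theorem that we need.

\begin{lem}\label{relation.lem}
Let $X=C_1\times\cdots\times C_n$ be a product of smooth conics. If a smooth
conic $C_0$ has a $k(X)$-point, then $C_0\in\langle C_1,\dots,C_n\rangle$.
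\end{lem}

Proof. The closure of the point is a divisor in $C_0\times X$, of degree $1$
over $X$. Choose a finite Galois extension $L/k$ splitting all the $C_i$,
with cocycles $c_i$ as in (\ref{brauer.say}). Over $L$ the divisor is cut out
of $(\p^1)^{n+1}$ by a form $F$ of some multidegree $(1,d_1,\dots,d_n)$.
The operators of the $n+1$ factors induce semilinear operators $T_\sigma$ on
the forms of this multidegree, and
$$
T_\sigma T_\tau=c(\sigma,\tau)\,T_{\sigma\tau}
\quad\mbox{where}\quad c=c_0c_1^{d_1}\cdots c_n^{d_n}.
$$
The divisor is defined over $k$, so $T_\sigma F=\lambda_\sigma F$ with
$\lambda_\sigma\in L^*$. Therefore
$c(\sigma,\tau)=\lambda_\sigma\,\sigma(\lambda_\tau)/\lambda_{\sigma\tau}$
is a coboundary, that is, $C_0+\sum d_iC_i=0$ in $\br(k)$. \qed

\begin{say}[Proof of (\ref{main.thm})]\label{main.pf}{\ }

Suppose that $n=m$ and that both collections generate the group $G$. Assume
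that $C_i=C'_i$ for $i<r$, where $1\leq r\leq n$. We show that, after
renumbering $C'_r,\dots,C'_n$, we can replace $C_r$ by $C'_r$ without
changing $[X]$ or the group generated by the factors of $X$. Doing this for
$r=1,\dots,n$ turns $X$ into $X'$.

Put $P=\prod_{i\neq r}C_i$ and $G_0=\langle C_i:i\neq r\rangle$. The group
$G/G_0$ is generated by $C_r$, so it has at most two elements. It is also
generated by $C'_r,\dots,C'_n$, hence by one of them, say $C'_r$. Thus
$C_r\equiv C'_r$ modulo $G_0$, and the replacement preserves $G$.

Let $p$ be any point of the scheme $P$. Every factor of $P$ has a
$k(p)$-point, so $G_0$ maps to zero in $\br(k(p))$. Hence $C_r\cong C'_r$
over $k(p)$. If $Q\subset P$ is closed and nonempty, the isomorphism at a
generic point of $Q$ extends to $Q^0\times C_r\cong Q^0\times C'_r$ for some
nonempty open $Q^0\subset Q$. By noetherian induction $P$ is a finite
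disjoint union of such sets $Q^0$, and so $[P\times C_r]=[P\times C'_r]$.

Conversely, suppose that $[X]=[X']$. The $\ell$-adic Euler characteristic
with compact supports is additive, and gives $2^n=2^m$. Now extend scalars
to $K=k(X)$. We have $[X_K]=[X'_K]$, and $X_K$ has a $K$-point. By
(\ref{measure.prop}) applied over $K$, so does $X'_K$, and therefore so does
each $C'_j$. By (\ref{relation.lem}), each $C'_j$ lies in
$\langle C_1,\dots,C_n\rangle$. The other inclusion follows by symmetry.
\qed
\end{say}

It remains to construct $\mu$.

\begin{say}[Chains of subvarieties with a rational point]\label{complex.say}{\ }

For a projective variety $A$, let $\Delta(A)$ be the following simplicial
complex. Its vertices are the irreducible closed subsets of $A$ that contain
a $k$-point, and its simplices are the chains of such subsets under
inclusion. Write $H_*(A)=H_*(\Delta(A),{\mathbb Q})$. Taking images of
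subsets makes $\Delta$ and $H_*$ functorial for all morphisms of projective
varieties. There are two basic properties.
\begin{enumerate}
\item If $A$ is irreducible, then $\Delta(A)$ is a cone with apex $A$ when
$A(k)\neq\emptyset$, and is empty otherwise.
\item If $A=A_1\cup A_2$ with $A_i$ closed, then
$\Delta(A)=\Delta(A_1)\cup\Delta(A_2)$, since the largest member of a chain
lies in $A_1$ or $A_2$. Also
$\Delta(A_1\cap A_2)=\Delta(A_1)\cap\Delta(A_2)$. So there is a
Mayer--Vietoris sequence.
\end{enumerate}
By noetherian induction, $H_*(A)$ is finite dimensional. Its Euler
characteristic $e(A)$ satisfies
$$
e(A_1\cup A_2)=e(A_1)+e(A_2)-e(A_1\cap A_2).
$$

Call a morphism an {\it equivalence} if it induces an isomorphism on $H_*$.
By (1), a morphism of irreducible projective varieties that is onto on
$k$-points is an equivalence. Apply this to each component of a smooth
projective variety $S$. We see that the projectivization of a vector bundle
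of positive rank is equivalent to its base $S$, and that blowing up $S$
along a smooth, nowhere dense center is an equivalence.
\end{say}

\begin{say}[Good compactifications]\label{hironaka.say}{\ }

Closed subvarieties of a smooth variety $V$ {\it cross normally} if at each
point of $V$ there are local coordinates in which each of the subvarieties
through that point is given by the vanishing of some of the coordinates.
These subvarieties and their scheme theoretic intersections are then smooth.

A {\it good compactification} of a smooth variety $U$ is a pair $(V,D)$,
where $V$ is smooth and projective, $U\subset V$ is open and dense, and
$D=V\setminus U$ is a divisor whose components cross normally. Suppose that
$Z\subset V$ is nowhere dense, and that $Z$ and the components of $D$ cross
normally. If $f:V'\to V$ is the blow-up of $Z$, then
$(V',f^{-1}(D\cup Z))$ is a good compactification of $U\setminus Z$. We call
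$f$ {\it admissible} if $Z\subset D$.

We use Hironaka's theorems in two standard forms, valid over every field of
characteristic zero \cite{hironaka}, \cite[Chap.~3]{kollar-res}.
\begin{enumerate}
\item[(H1)] (Embedded resolution.) For a smooth variety $U$ and a smooth
closed subvariety $Y\subset U$, there is a good compactification $(V,D)$ of
$U$ in which the closure $\bar Y$ and the components of $D$ cross normally.
\item[(H2)] (Elimination of indeterminacies.) If $(V,D)$ is a good
compactification of $U$, then any morphism from $U$ to a projective variety
extends to $V$ after a finite sequence of admissible blow-ups.
\end{enumerate}
\end{say}

\begin{lem}\label{blowup.lem}
Let $V$ be smooth and projective, and let $Z,A_1,\dots,A_s\subset V$ cross
normally, with $Z$ nowhere dense. Let $f$ be the blow-up of $Z$ and put
$A=\bigcup A_i$. Then $f^{-1}(A)\to A$ is an equivalence.
\end{lem}

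Proof. The intersection of $A_1$ with $\bigcup_{i>1}A_i$ is the union of the
$s-1$ varieties $A_1\cap A_i$, which satisfy the same hypothesis. By
Mayer--Vietoris, the five lemma and induction, we may assume that $s=1$, and
then that $A$ is irreducible. If $A\subset Z$, then $f^{-1}(A)\to A$ is a
projective bundle and we are done.

Otherwise put $T=A\cap Z$, and let $A'$ be the strict transform of $A$. Then
$f^{-1}(A)=A'\cup f^{-1}(T)$ maps to $A=A\cup T$. Of the three maps
$$
A'\to A,\qquad f^{-1}(T)\to T,\qquad A'\cap f^{-1}(T)\to T,
$$
the first is the blow-up of the smooth center $T$. The other two are the
projectivizations of the normal bundles $N_{Z/V}|_T$ and $N_{T/A}$. All
three are equivalences, and Mayer--Vietoris applies once more. \qed

\begin{say}[Proof of (\ref{measure.prop})]\label{measure.pf}{\ }

For a smooth variety $U$ with a good compactification $(V,D)$, set
$$
\mu(U)=e(V)-e(D).
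$$
If $U$ is projective and irreducible, this is the required value by
(\ref{complex.say}.1).

\medskip
{\it Step 1: independence of the compactification.} Let $(V_1,D_1)$ and
$(V_2,D_2)$ be two choices. Applying (H2) twice, we get morphisms
$$
V'_1\to V'_2\to V_1
$$
extending the identity of $U$, where $(V'_j,D'_j)$ is obtained from
$(V_j,D_j)$ by admissible blow-ups. These morphisms send boundary to
boundary, because $U$ is both closed and dense in its preimage. Their
composite is the blow-down $V'_1\to V_1$. By (\ref{blowup.lem}), the
composite
$$
H_i(D'_1)\to H_i(D'_2)\to H_i(D_1)
$$
is an isomorphism, and $H_i(D'_2)\cong H_i(D_2)$. Hence
$\dim H_i(D_1)\leq\dim H_i(D_2)$. By symmetry, equality holds for every $i$,
so $e(D_1)=e(D_2)$. The same argument gives $e(V_1)=e(V_2)$.

\medskip
{\it Step 2: additivity for smooth varieties.} Let $Y\subset U$ be smooth
and closed. We claim that
\begin{equation}
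\mu(Y)=\mu(U)-\mu(U\setminus Y).\tag{$*$}
\end{equation}
Since $\mu$ is additive on connected components, we may assume that $U$ is
connected and $Y\neq U$. Choose $(V,D)$ as in (H1). Then
$(\bar Y,\bar Y\cap D)$ is a good compactification of $Y$, and blowing up
$\bar Y$ gives a good compactification of $U\setminus Y$. By
(\ref{blowup.lem}),
\begin{align*}
\mu(U\setminus Y)&=e(V)-e(D\cup\bar Y)\\
&=\bigl(e(V)-e(D)\bigr)-\bigl(e(\bar Y)-e(\bar Y\cap D)\bigr)
=\mu(U)-\mu(Y).
\end{align*}

{\it Step 3: singular varieties.} By induction on the dimension, define
$$
\mu(Y)=\mu(Y\setminus\sing Y)+\mu(\sing Y).
$$
Then $(*)$ holds for every closed subset $Y$ of a smooth variety $U$. Indeed,
it holds for $\sing Y\subset U$ by induction and for
$Y\setminus\sing Y\subset U\setminus\sing Y$ by Step 2, and we add the two
equations.

Finally, let $Y$ be closed in an arbitrary variety $X$. Embed $X$ as a closed
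subset of an open set $U\subset\p^N$. Three applications of $(*)$ give
$$
\mu(Y)+\mu(X\setminus Y)
=\bigl(\mu(U)-\mu(U\setminus Y)\bigr)
+\bigl(\mu(U\setminus Y)-\mu(U\setminus X)\bigr)=\mu(X).
$$
So $\mu$ is well defined on $K_0[\var_k]$. \qed
\end{say}

Each exchange in (\ref{main.pf}) cuts two varieties into isomorphic locally
closed pieces. Composing the exchanges, we get the following.

\begin{cor}
In characteristic zero, two products of smooth conics have the same class in
the Grothendieck ring if and only if they can be cut into finitely many
locally closed pieces that are isomorphic in pairs. \qed
\end{cor}

The exchange argument works in every characteristic. Our proof of the
converse needs resolution, and we make no claim about the converse in
positive characteristic.

\end{document}
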